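# The dimension of wreath products: a sharp threshold and polynomial dimension growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodskiy, Dydak and Lang proved that, for finite $H\ne1$, the group $H\wr G$ has finite Assouad–Nagata dimension if and only if $G$ has at most linear growth. We sharpen this to a threshold theorem and prove a counterpart for infinite $H$. Our main result is that polynomial dimension growth is preserved by wreath products. In particular, $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ and $\mathbb Z\wr F_2$ have polynomial dimension growth. We also show that the dimension growth of $\mathbb Z\wr\mathbb Z^d$ is $r^{2+o(1)}$ for every $d\ge2$.

## 1. Introduction

All groups are finitely generated and carry word metrics. All distances and scales are integers, and $[n]=\{1,\dots,n\}$. We write $B(r)$ for the closed $r$-ball about $1$ in $G$, and $\gamma(r)=|B(r)|$.

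An element of $H\wr G$ is a pair $(f,g)$, where $f:G\to H$ is a finitely supported lamp configuration and $g\in G$ is a position. A generator either moves $g$ along an edge or multiplies $f(g)$ by a generator of $H$.

An *$r$-component* of a colouring of a metric space $X$ is a maximal monochromatic set connected by steps of length at most $r$. The colouring is *$r$-bounded* if its $r$-components have uniformly bounded diameters. Let $\chi_X(r,D)$ be the least number of colours for which all $r$-components can have diameter at most $D$, and put
$$\chi_X(r)=\min_D\chi_X(r,D).$$
Then $\dim_{AN}X\le n$ means that $\chi_X(r,Cr)\le n+1$ for some $C$ and all $r$, and $\operatorname{asdim}X=\sup_r\chi_X(r)-1$. The function $\chi_X-1$ is Gromov's *dimension growth* [DS].

### Previous results

For finite $H\neq1$, the main theorem of [BDL] says that $\dim_{AN}(H\wr G)\le1$ if $\gamma$ is linearly bounded, and $\dim_{AN}(H\wr G)=\infty$ otherwise. When $\dim_{AN}G<\infty$, that paper also places the optimal diameter, for a fixed sufficiently large number of colours, between $\gamma(r)$ and $r\gamma(r)$ up to rescaling. Related obstructions appear in [No, EM]. For $G$ of exponential growth, Dranishnikov and Sapir [DS] showed that $\mathbb Z\wr G$ needs exponentially many colours under a suitable exponential bound on diameters.

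If $H$ and $G$ are both infinite, then $\operatorname{asdim}(H\wr G)=\infty$, and the question becomes how fast $\chi_{H\wr G}$ grows. Dranishnikov [Dr] obtained a polynomial bound for $G$ nilpotent and $\operatorname{asdim}H<\infty$. He used a variant defined by multiplicities of covers, which is at most $\chi$ after rescaling. Dranishnikov and Sapir obtained polynomial bounds for $(\cdots(\mathbb Z\wr\mathbb Z)\cdots)\wr\mathbb Z$.

These methods lose a factor of the order of the volume growth of the base group. They left the following problems.

* Bell [Be, §6] asked whether a wreath product of groups of finite asymptotic dimension has polynomial dimension growth (Question 2), and whether polynomial dimension growth is preserved by wreath products (Question 3). He used the multiplicity variant.
* Whether $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ has even subexponential dimension growth is recorded as open in August 2026 in [GMRS, §1].
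* Davila [Da] conjectured that $\mathbb Z\wr F_2$ has exponential dimension growth.
* Question 3.9 of [DS] asks, among other things, whether $\chi_{\mathbb Z^n}(2)$ grows at least like a positive power of $n$. Here $\mathbb Z^n$ has the $\ell^1$ metric.

### New results

**Theorem 1.** *Let $G$ be infinite and $H\ne1$.*

*(a) For every $s\geq1$, we have $\chi_{H\wr G}\big(5s,\gamma(s)/20\big)>2^{s/2}$.*

*(b) If $H$ is finite, with generating set $H\setminus\{1\}$, then $\chi_{H\wr G}\big(r,4\gamma(D+r)\big)\le\chi_G(r,D)$.*

This contains the main theorem of [BDL] and closes the gap between $\gamma(r)$ and $r\gamma(r)$. For example, in $(\mathbb Z/2)\wr\mathbb Z^d$, diameter $O(r^d)$ is achieved with $d+1$ colours, while diameter $cr^d$ requires exponentially many. Exponentially many colours suffice even for diameter $0$, in any group.

**Theorem 2.** *The following hold for all $r\ge2$, with constants depending only on $G$, $H$ and their generators.*

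*(a) If $\operatorname{asdim}H<\infty$ and $G$ is infinite, then*
$$\chi_{H\wr G}(r)\le C\,\chi_G(r)\,r^2(\log\gamma(r))^2\log r\le C'\chi_G(r)\,r^4\log r .$$

*(b) If $\chi_H$ is polynomially bounded, then $\chi_{H\wr G}(r)\le r^C\chi_G(r)$ for every $G$.*

Thus $\mathbb Z\wr F_2$ and $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ have polynomial dimension growth. This disproves Davila's conjecture and settles the problem recorded in [GMRS]. It also answers Bell's Question 2 affirmatively, and his Question 3 with $\chi$ in place of the multiplicity variant.

Polynomial dimension growth passes to finitely generated subgroups. By the Magnus embedding, all free solvable groups of finite rank therefore have it.

The next theorem is the counterpart of the dichotomy of [BDL] for infinite lamp groups.

**Theorem 3.** *Let $G$ and $H$ be infinite.*

*(a) If $\gamma$ is linearly bounded and $\operatorname{asdim}H<\infty$, then $\chi_{H\wr G}(r)\asymp r$.*

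*(b) If $\gamma$ is not linearly bounded, then $\chi_{H\wr G}(r)\ge c\,r^2/\log^3r$ for $r\geq 2$.*

*Consequently, if $\operatorname{asdim}H<\infty$ and $G$ is virtually nilpotent but not virtually cyclic, then*
$$c\,r^2/\log^3r\le\chi_{H\wr G}(r)\le C\,r^2\log^3r .$$

**Theorem 4.** *There are absolute constants $c,C>0$ such that, for $2\le r\le n$,*
$$c\min\{n,\ r^2/\log r\}\le\chi_{\mathbb Z^n}(r)\le C\,r^2(\log n)^2\log(r\log n).$$

Since $\chi_{\mathbb Z^n}\le n+1$, this determines $\chi_{\mathbb Z^n}(r)$ as $\min\{n,r^2\}$ up to powers of $\log n$. In particular, the answer to the question from [DS] above is negative.

Theorems 1(b) and 3(a) are routine and are included to complete the statements. We do not determine the exponent for $\mathbb Z\wr F_2$, which lies between $2$ and $4$. Nor do we decide whether $\chi_{\mathbb Z^n}(2)$ is bounded.

**The main idea.** We start with an $m$-colouring at a very large scale and turn it into slowly varying probability vectors on $[m]$. We perturb these using a random sign matrix applied to parity data of the lamps. Where some colour has large probability, we select such a colour consistently. Elsewhere, each point gets a short list of lamps, and every relevant lamp change in a step is listed at one of its endpoints. In both cases the number of colours needed depends on $m$ only through $\log m$.

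**Standard tools.** Besides elementary probability, we use the following.

* *Lebesgue's covering theorem:* a uniformly bounded open cover of $\mathbb R^n$ has multiplicity at least $n+1$.
* *Growth gap* [WD]: if $G$ is not virtually cyclic, then $\gamma(s)\ge s^2/2$ for all $s$.
* *Bounded differences* [Mc]: a function of $q$ independent variables, each affecting it by at most $b$, exceeds its mean by $z$ with probability at most $\exp(-2z^2/(qb^2))$.
* *Contraction* [LT, Theorem 4.12]: for independent uniform signs $\epsilon_i$, a bounded set $Z\subset\mathbb R^k$, and a $1$-Lipschitz $\psi$ with $\psi(0)=0$,
$$\mathbb E\sup_{z\in Z}\Big|\sum_i\epsilon_i\psi(z_i)\Big|\le2\,\mathbb E\sup_{z\in Z}\Big|\sum_i\epsilon_iz_i\Big|.$$

## 2. Proof of Theorem 1

(a) Take a spanning tree of $B(s)$ rooted at $1$ and of depth at most $s$. List its vertices in depth-first preorder. Cut the list into $m=\lfloor\gamma(s)/s\rfloor$ blocks of $s$ consecutive vertices, discarding the remainder. Since $\gamma(s)>s$, we have $ms\ge\gamma(s)/2$.

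The parent of each non-root vertex lies on the path from the root to its predecessor in the list. So the subtree spanned by a block and the root has fewer than $2s$ edges.

Consider the elements $(f,1)$ with $f$ supported on the blocks and taking values in $\{1,h\}$, where $h\neq1$ is a fixed generator of $H$. They form a cube $(\{0,1\}^s)^m$. Two of them that differ in only one block are at distance at most $5s$.

Suppose at most $2^{s/2}$ colours are used. Let $\xi=(\xi_1,\dots,\xi_m)$ be uniform on a largest colour class of the cube, and let $Z$ be its $5s$-component. Write $\operatorname{Ent}$ for entropy in bits, and $\xi_{-i}$ for $\xi$ with block $i$ omitted. Then
$$\operatorname{Ent}(\xi_i\mid\xi_{-i})\ge(ms-s/2)-(m-1)s=s/2 .$$
For each $i$, the component $Z$ is determined by $\xi_{-i}$. Hence
$$\operatorname{Ent}(\xi\mid Z)\ge\sum_i\operatorname{Ent}(\xi_i\mid\xi_{-i},Z)\ge ms/2 .$$

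So some component contains at least $2^{ms/2}$ points of the cube. A Hamming ball of radius $ms/10$ has at most $2^{0.47ms}$ points. Word distance dominates Hamming distance, so this component has diameter greater than $ms/10\ge\gamma(s)/20$.

(b) Give $(f,g)$ the colour of $g$. Within the $r$-component of $(f,g)$, positions stay in $gB(D)$ and lamps change only in $gB(D+r)$. Touring a spanning tree of the latter ball, setting its lamps, and moving to the final position costs at most $3\gamma(D+r)+D\le4\gamma(D+r)$. ∎

## 3. Lamp spaces and short lists

**Lemma 3.1.** *If $\chi_X(3R)\le m$, there are $1$-Lipschitz functions $u_1,\dots,u_m:X\to\{0,\dots,R\}$ such that $\max_iu_i\equiv R$ and the $R$-components of the sets $\{u_i>0\}$ are uniformly bounded.*

*Proof.* Let $X_i$ be the colour classes of a $3R$-bounded colouring, and put $u_i(x)=\max\{0,R-d(x,X_i)\}$. Given a chain in $\{u_i>0\}$ with steps at most $R$, nearest points in $X_i$ form a chain with steps at most $3R$. ∎

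An *$(r,t)$-system* on $H$ *with parameters $(T,M)$* consists of $r$-bounded colourings $c_1,\dots,c_T$ of $H$, each with any number of colours, and a map $\nu:H\to[M]$, such that:

* **(P1)** for any set of at most $t$ points, some $c_\tau$ is constant on the $r$-ball about each of them;
* **(P2)** if $d(h,h')\le r$ and $\nu(h)=\nu(h')$, then $c_\tau(h)=c_\tau(h')$ for all $\tau$.

**Lemma 3.2.** *Let $r\ge2$ and $t\ge1$.*

*(a) If $\operatorname{asdim}H=d$, there is an $(r,t)$-system with $T=(d+1)t+1$ and $M=(r+1)^{d+1}$.*

*(b) If $\chi_H$ is polynomially bounded, there is one with $T\le(rt)^C$ and $M=\lceil e^{Cr}\rceil$, where $C=C(H)\geq1$.*

In both cases $M$ is independent of $t$. Part (a) is a form of the Kolmogorov–Ostrand trick (see [DS]). Part (b) uses exponential shifts as in [MPX].

*Proof.* (a) Apply Lemma 3.1 to $H$ with $m=d+1$ and $R=3rT+1$. Put
$$c_\tau(h)=\{i:u_i(h)>3r\tau\},\qquad\nu(h)=\big(u_i(h)\bmod(r+1)\big)_i .$$
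The set $c_\tau(h)$ is nonempty, so $c_\tau$ is $r$-bounded. Each number $u_i(h)$ is within $r$ of at most one threshold $3r\tau$. Hence $t$ points exclude at most $(d+1)t$ values of $\tau$, which gives (P1). The hypothesis of (P2) forces $u_i(h)=u_i(h')$ for all $i$.

(b) Put $b=8rt$, $R=C_1b^2$ and $m=\chi_H(3R)$. For a large integer $C_1=C_1(H)$ we have $R\ge b\log(4m)$. Take the functions $u_i$ from Lemma 3.1, and let $E_1,\dots,E_m$ be independent exponential variables of mean $b$. Then $\mathbb P(\max_iE_i\ge R)\le1/4$.

Fix $z\in\{0,\dots,R\}^m$. For every real $y$,
$$\mathbb P(E_i>y+2r)\ge e^{-2r/b}\,\mathbb P(E_i>y).$$
Condition on the other variables and sum over $i$. This shows that the largest $z_i+E_i$ exceeds all the others by more than $2r$ with probability at least $e^{-2r/b}\ge1-1/(4t)$.

So for any $t$ such vectors, with probability at least $1/2$, all of them have this margin and $\max_i E_i<R$. There are $(R+1)^{mt}$ tuples of vectors. By a union bound, some collection of at most $mt\log_2(R+1)+1$ samples of $(E_i)$ serves every tuple.

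Discard the samples with $\max_i E_i\ge R$. Each remaining sample defines a colouring $c(h)=\arg\max_i(u_i(h)+E_i)$, with ties broken by index. It is $r$-bounded because $u_{c(h)}(h)>0$. The margins give (P1). For (P2), choose $\nu$ greedily so that distinct points within distance $r$ get distinct values. ∎

A *lamp space* is a metric space $X$ with a map $x\mapsto f_x\in H^\Omega$, where $\Omega$ is finite, such that
$$0\le d(x,y)-\sum_{\omega\in\Omega}d_H\big(f_x(\omega),f_y(\omega)\big)\le C_X$$
for some constant $C_X$. It is *$(r,n)$-local* if there are sets $\Omega_x\subset\Omega$ and a map $\kappa:\Omega\to[n]$ such that:

* $\kappa$ is injective on each $\Omega_x$;
* whenever $d(x,y)\le r$, the configurations $f_x$ and $f_y$ agree outside $\Omega_x\cap\Omega_y$.

Every lamp space is $(r,|\Omega|)$-local. In particular, $\mathbb Z^n$ is an $(r,n)$-local lamp space with $H=\mathbb Z$.

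For finite nonempty $\Omega\subset G$, the subspace
$$W_\Omega=\{(f,g):g\in\Omega,\ \operatorname{supp}f\subset\Omega\}\subset H\wr G$$
is a lamp space. It is $(r,\gamma(2r))$-local, however large $\Omega$ is. Indeed, take $\Omega_{(f,g)}=\Omega\cap gB(r)$, and choose $\kappa$ greedily to separate distinct points within distance $2r$.

**Lemma 3.3.** $\chi_{H\wr G}(r)\le\chi_G(r)\sup_\Omega\chi_{W_\Omega}(r)$.

*Proof.* Colour $G$ with $\chi_G(r)$ colours and $r$-components of diameter at most $D$. Put $\Omega=B(D+r)$. In each component $P$ choose a point $g_P$. Partition $\{(f,g):g\in P\}$ into pieces according to the restriction of $f$ to $G\setminus g_P\Omega$.

Each piece is a left translate of a subset of $W_\Omega$, so it inherits a colouring from one fixed optimal $r$-bounded colouring of $W_\Omega$. Pair this colour with the colour of $g$. A monochromatic step of length at most $r$ cannot leave its piece. ∎

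**Lemma 3.4.** *Let $Y$ be a subset of a lamp space, and fix an $(r,t)$-system with parameters $(T,M)$. Suppose each $x\in Y$ has a list $\Lambda(x)\subset\Omega$ of size at most $t$ such that, for $x,y\in Y$ with $d(x,y)\le r$,*
$$\nu(f_x(\omega))\ne\nu(f_y(\omega))\ \Longrightarrow\ \omega\in\Lambda(x)\cup\Lambda(y).$$
*Then $\chi_Y(r)\le T$.*

*Proof.* Colour $x$ by an index $\tau$ given by (P1) for the points $f_x(\omega)$, $\omega\in\Lambda(x)$. Suppose $x,y$ have colour $\tau$ and $d(x,y)\le r$. Then $c_\tau(f_x(\omega))=c_\tau(f_y(\omega))$ for every $\omega$. This follows from (P1) if $\omega$ is in either list, and from (P2) otherwise.

Along an $r$-component of $Y$, each of the finitely many lamps therefore stays in one $r$-component of $c_\tau$. This bounds the diameter uniformly. ∎

Taking $\Lambda(x)=\Omega_x$ gives two preliminary bounds for an $(r,n)$-local lamp space $X$ and $r\ge2$:
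$$\begin{aligned}\chi_X(r)&\le(d+1)n+1&&\text{if }\operatorname{asdim}H=d,\\ \chi_X(r)&\le(rn)^C&&\text{if $\chi_H$ is polynomially bounded.}\end{aligned}\tag{1}$$

## 4. Two probabilistic lemmas

The first lemma is modelled on the existence proof for randomness extractors. The additional point is uniformity over exponential tilts.

**Lemma 4.1.** *Let $\lambda\ge1$ and $m,N\ge2$ be integers, and put $\beta=1/(20\lambda)$. Let $t,k$ be integers with*
$$t>10^4\beta^{-2}\log m,\qquad k>10^4\beta^{-2}\log N .$$
*Put $V_j=\{v\in\{0,\pm1\}^N:\|v\|_1\le\lambda,\ v_j=0\}$.*

*There is a matrix $a\in\{\pm1\}^{m\times N}$, with rows $a_i$, such that for every probability vector $p$ on $[m]$ with $\max_ip_i\le1/k$, the set*
$$J(p)=\Big\{j\in[N]:\ \Big|\sum_ip_i\,a_{ij}\,e^{\beta\langle a_i,v\rangle}\Big|>\frac\beta{10}\ \text{ for some }v\in V_j\Big\}$$
*has fewer than $2t$ elements.*

*Proof.* We may assume $m\ge k$ and $N\ge2t$, since otherwise there is nothing to prove. Choose the entries independently and uniformly. All exponents $\beta\langle a_i,v\rangle$ lie in $[-1/20,1/20]$, where the exponential is at most $2$ and is $2$-Lipschitz.

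Fix $I\subset[m]$ of size $k$ and $S\subset[N]$ of size $t$. Call a family $(v^j)_{j\in S}$, with $v^j\in V_j$, *admissible* if each $l\in S$ lies in at most $2\lambda$ of their supports. Put
$$\Phi_{I,S}=\max_{(v^j)\text{ admissible}}\ \sum_{j\in S}\Big|\sum_{i\in I}a_{ij}e^{\beta\langle a_i,v^j\rangle}\Big| .$$

*The mean.* Fix $j$ and condition on all other columns. For $v\in V_j$ the exponents are then fixed. Write $e^z=1+(e^z-1)$ and apply contraction:
$$\begin{aligned}\mathbb E\max_{v\in V_j}\Big|\sum_{i\in I}a_{ij}e^{\beta\langle a_i,v\rangle}\Big|&\le\sqrt k+4\beta\lambda\,\mathbb E\max_{l\ne j}\Big|\sum_{i\in I}a_{ij}a_{il}\Big|\\&\le\sqrt k+\tfrac15\sqrt{2k\log(2N)}\\&\le2\sqrt{k\log N}\le\beta k/20 .\end{aligned}$$
The second line is the standard bound for a maximum of at most $N$ sums of $k$ independent signs. Thus, conditionally on the columns outside $S$, the mean of $\Phi_{I,S}$ is at most $\beta kt/20$.

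*Concentration.* Flip one entry $a_{il}$ with $i\in I$ and $l\in S$. For any admissible family, the term $j=l$ changes by at most $4$. At most $2\lambda$ other terms change, each by at most $4\beta$. So $\Phi_{I,S}$ changes by at most $5$. Bounded differences, applied to these $kt$ entries, gives
$$\mathbb P(\Phi_{I,S}>\beta kt/10)\le\exp(-\beta^2kt/5000).$$
There are at most $m^kN^t<\exp(\beta^2kt/5000)$ pairs $(I,S)$. We can therefore fix $a$ with $\Phi_{I,S}\le\beta kt/10$ for all of them.

*Conclusion.* Suppose $J(p)$ contains $2t$ indices, and choose a witness $v^j$ for each. Their supports have total size at most $2t\lambda$, so fewer than $t$ indices lie in more than $2\lambda$ supports. Hence some $t$ of the chosen indices form a set $S$ whose witnesses are admissible.

The extreme points of the set of probability vectors with $\max_i p_i\le1/k$ are the uniform distributions on $k$-element sets. By convexity,
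$$\frac{\beta t}{10}<\sum_{j\in S}\Big|\sum_ip_ia_{ij}e^{\beta\langle a_i,v^j\rangle}\Big|\le\frac1k\max_I\Phi_{I,S}\le\frac{\beta t}{10},$$
a contradiction. ∎

The second lemma is a variant of the selective families of [KG].

**Lemma 4.2.** *For $K\ge1$ and $m\ge2$, there is a family $\mathcal Q$ of $O(K\log m)$ subsets of $[m]$ with the following property. Whenever $\emptyset\ne A\subset B\subset[m]$ and $|B|^3\le K|A|^2$, some $Q\in\mathcal Q$ meets $B$ in exactly one point, and that point lies in $A$.*

*Proof.* Such pairs satisfy $|B|\le K$. For each power of two $b$ with $2\le b\le2K$, consider the pairs with $b/2\le|B|\le b$. There are at most $(2m)^b$ of them.

A random set containing each element independently with probability $1/b$ serves a given pair with probability
$$\frac{|A|}b\Big(1-\frac1b\Big)^{|B|-1}\ge\frac{|A|}{eb}\ge\frac18\sqrt{b/K}.$$
By a union bound, some $\lceil9\sqrt{bK}\log(2m)\rceil$ sets serve all these pairs. Summing over $b$ gives $O(K\log m)$. ∎

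## 5. Reducing the number of colours

**Proposition 5.1.** *There is an absolute integer constant $C_0$ with the following property. Let $r,m\ge2$, and let $X$ be an $(r,n)$-local lamp space. Suppose $H$ has an $(r,\lceil C_0r^2\log m\rceil)$-system with parameters $(T,M)$. Let $N\ge\max\{nM,r\}$ be an integer. If $\chi_X(C_0N^3)\le m$, then*
$$\chi_X(r)\le T+C_0\,r^2\log m\,\log N\,\log(r\log N).$$

*Proof.* Put $\lambda=2r$ and $\beta=1/(40r)$. Let $t,k$ be the least integers allowed in Lemma 4.1, and let $a$ be the resulting matrix. Put
$$K=6k\log_2k,\qquad\varepsilon=\frac\beta{100r},\qquad R=\Big\lceil\frac{2\beta N+\log K+1}\varepsilon\Big\rceil .$$
Then $K\le k^2$ and $K=O(r^2\log N\log(r\log N))$. Also $r\le R=O(N^3)$ and $t=O(r^2\log m)$, with absolute constants. So for $C_0$ large, our system is an $(r,2t)$-system, and Lemma 3.1 provides $u_1,\dots,u_m:X\to\{0,\dots,R\}$.

Call $x,y\in X$ *adjacent* if $d(x,y)\le r$.

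**Step 1: probability vectors.** For $(c,z)\in[n]\times[M]$, put
$$\varphi_{(c,z)}(x)=\#\{\omega\in\Omega:\kappa(\omega)=c,\ \nu(f_x(\omega))=z\}\bmod2 .$$
Pad with zeros, and regard $\varphi(x)$ as a real vector in $\{0,1\}^N$.

For adjacent $x,y$, at most $r$ lamps differ. These lamps lie in $\Omega_x\cap\Omega_y$, so they have distinct values of $\kappa$. Hence $\|\varphi(x)-\varphi(y)\|_1\le\lambda$, and
$$\nu(f_x(\omega))\ne\nu(f_y(\omega))\ \Longrightarrow\ \varphi_j(x)\ne\varphi_j(y)\ \text{ for }j=\big(\kappa(\omega),\nu(f_x(\omega))\big).\tag{2}$$

Define
$$w_i(x)=\exp\big(\varepsilon u_i(x)+\beta\langle a_i,\varphi(x)\rangle\big),\qquad Z(x)=\sum_iw_i(x),\qquad p_i(x)=\frac{w_i(x)}{Z(x)} .$$
Between adjacent points, $\log w_i$ and $\log Z$ change by at most $\varepsilon r+\beta\lambda<0.06$. Therefore
$$p_i(y)\ge\tfrac23\,p_i(x)\quad\text{for adjacent }x,y.\tag{3}$$
If $u_i(x)=0$, comparison with an index whose function equals $R$ at $x$ gives $p_i(x)\le e^{2\beta N-\varepsilon R}<1/K$. Thus
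$$p_i(x)\ge1/K\ \Longrightarrow\ u_i(x)>0.\tag{4}$$

Call $x$ *light* if $\max_ip_i(x)\le1/k$, and *heavy* otherwise. We colour the two kinds of points with disjoint palettes.

**Step 2: light points.** We claim that for adjacent light points $x,y$,
$$\varphi_j(x)\ne\varphi_j(y)\ \Longrightarrow\ j\in J(p(x))\cup J(p(y)).\tag{5}$$

Write $\varphi(y)-\varphi(x)=v+\sigma e_j$ with $v\in V_j$ and $\sigma=\pm1$. Put $q_i=p_i(x)e^{\beta\langle a_i,v\rangle}$, so that $\sum_iq_i\ge0.95$. Suppose $j\notin J(p(x))$. Then $|\sum_iq_ia_{ij}|\le\beta/10$, and hence
$$\sum_iq_i\,\sigma a_{ij}\,e^{\beta\sigma a_{ij}}=\sinh\beta\sum_iq_i+\sigma\cosh\beta\sum_iq_ia_{ij}\ge0.84\,\beta .$$

Now $w_i(y)/Z(x)=q_ie^{\beta\sigma a_{ij}}e^{\delta_i}$ with $|\delta_i|\le\beta/100$. Since $\sum_iq_ie^{\beta\sigma a_{ij}}\le e^{1/20}$, inserting the factors $e^{\delta_i}$ changes the displayed sum by at most $0.02\beta$. As $Z(y)\le e^{0.06}Z(x)$, we obtain
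$$\sigma\sum_ip_i(y)a_{ij}\ge0.82\,e^{-0.06}\beta>\beta/10 .$$
So $j\in J(p(y))$, with witness $0$. This proves (5).

For light $x$, define
$$\Lambda(x)=\{\omega\in\Omega_x:(\kappa(\omega),z)\in J(p(x))\text{ for some }z\}.$$
Since $\kappa$ is injective on $\Omega_x$, we have $|\Lambda(x)|<2t$. By (2) and (5), these lists satisfy the hypothesis of Lemma 3.4. So the light points have an $r$-bounded colouring with $T$ colours.

**Step 3: heavy points.** For heavy $x$ and $s\ge0$, put
$$A_s(x)=\{i:p_i(x)\ge(2/3)^s/k\},\qquad n_s=|A_s(x)|\ge1 .$$
Let $s_0$ be the least integer with $(3/2)^{s_0}\ge\log_2K$. Then
$$(3/2)^{s_0}k\le\tfrac32k\log_2K\le K/2 .$$
Hence $n_{s_0}\le K/2$, and by (4) we have $u_i(x)>0$ for all $i\in A_{s_0}(x)$.

There is an $s=s(x)<s_0$ with $n_{s+1}^3\le Kn_s^2$. Otherwise $n_{s+1}/K>(n_s/K)^{2/3}$ for all $s<s_0$, which gives
$$n_{s_0}/K>K^{-(2/3)^{s_0}}\ge1/2,$$
a contradiction.

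Using Lemma 4.2, colour $x$ by a set $Q\in\mathcal Q$ such that
$$Q\cap A_{s(x)+1}(x)=\{i(x)\},\qquad i(x)\in A_{s(x)}(x).$$
Suppose adjacent heavy points $x,y$ have the same colour $Q$, with $s(x)\le s(y)$. By (3),
$$i(x)\in Q\cap A_{s(x)+1}(y)\subset Q\cap A_{s(y)+1}(y)=\{i(y)\}.$$
So $i(\cdot)$ is constant on each $r$-component. Each component therefore lies in an $r$-component of some $\{u_i>0\}$, and these are uniformly bounded.

In total we have used $T+O(K\log m)$ colours. ∎

## 6. The upper bounds

**Upper bound in Theorem 4.** By (1), $\chi_{\mathbb Z^n}\le2n+1$ at every scale. Apply Proposition 5.1 and Lemma 3.2(a) with $H=\mathbb Z$, $m=2n+1$ and $N=n(r+1)^2$. For $r\le n$ we have $\log N=O(\log n)$ and $T=O(r^2\log n)$, and the bound follows. ∎

**Proof of Theorem 2(b).** Fix $\Omega$ and let $X=W_\Omega$. The constants $C,C_1,C_2$ below do not depend on $\Omega$. Put
$$\alpha=\sup_{r\ge2}\frac{\log(2\chi_X(r))}{\log r}.$$
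Then $\alpha\ge1$. By (1) with $n=|\Omega|$, we also have $\alpha<\infty$. We show that $\alpha$ is bounded independently of $\Omega$.

Given $r\geq2$, take $M$ from Lemma 3.2(b), and put
$$N=\gamma(2r)M,\qquad m=2\chi_X(C_0N^3).$$
Then $\log N\le Cr$ and $\log m\le\alpha\log(C_0N^3)\le C\alpha r$. The system required by Proposition 5.1 therefore exists with $T\le(C\alpha r^4)^C$. The proposition gives
$$2\chi_X(r)\le(\alpha r)^{C_1}\qquad\text{for all }r\ge2 .$$
It follows that $\alpha\le C_1(1+\log_2\alpha)$. Since $\alpha$ is finite, $\alpha\le C_2$. Thus
$$2\chi_{W_\Omega}(r)\le r^{C_2}\qquad\text{for all }\Omega\text{ and all }r\ge2.\tag{6}$$
Lemma 3.3 completes the proof. ∎

**Proof of Theorem 2(a).** Let $d=\operatorname{asdim}H$. Apply Proposition 5.1 to $X=W_\Omega$ again, now using Lemma 3.2(a), with
$$N=\gamma(2r)(r+1)^{d+1},\qquad m=2\chi_X(C_0N^3).$$
Since $r+1\le\gamma(r)$ and $\gamma(2r)\le\gamma(r)^2$, we have $\log N=O(\log\gamma(r))$. By (6), also $\log m=O(\log\gamma(r))$, uniformly in $\Omega$. Hence $T=O(r^2\log\gamma(r))$.

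Finally, $\log\gamma(r)=O(r)$, so $\log(r\log N)=O(\log r)$. We obtain
$$\chi_{W_\Omega}(r)\le Cr^2(\log\gamma(r))^2\log r,$$
and Lemma 3.3 completes the proof. ∎

## 7. The lower bounds

We combine Lebesgue's theorem with concentration of measure. Call a random variable $F$ *$\sigma$-subgaussian* if $\mathbb Ee^{\theta(F-\mathbb EF)}\le e^{\theta^2\sigma^2/2}$ for all real $\theta$. By Hölder's inequality, these parameters add under sums, without any independence assumption. By Hoeffding's lemma, a variable with values in $[0,w]$ is $w$-subgaussian.

Consider a finite rooted tree with its leaf set $\Omega$ at level $0$ and its root at level $h$, each parent being one level above its children. Suppose level $j$ has $n_j$ nodes, each of weight $w_j\ge0$. For $\xi,\eta\in\{0,1\}^\Omega$, let $\delta(\xi,\eta)$ be the total weight of the nodes lying at or above a leaf where $\xi$ and $\eta$ differ. Put
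$$\sigma=\sum_{j=0}^hw_j\sqrt{n_j}.$$

**Lemma 7.1.** *For any product probability measure on $\{0,1\}^\Omega$, two sets of measure at least $\alpha>0$ are at $\delta$-distance at most $2\sigma\sqrt{2\log(1/\alpha)}$.*

*Proof.* For a node $v$ of weight $w_v$, let $\delta_v$ be the corresponding pseudometric for the subtree rooted at $v$. Define recursively
$$\sigma_v=w_v+\Big(\sum_{c\text{ child of }v}\sigma_c^2\Big)^{1/2}.$$
We show by induction that every function $F$ that is $1$-Lipschitz for $\delta_v$ is $\sigma_v$-subgaussian.

Let $\delta'=\sum_c\delta_c$, which is zero if $v$ is a leaf. Put
$$F'(\xi)=\min_\eta\big(F(\eta)+\delta'(\xi,\eta)\big).$$
Then $F'$ is $1$-Lipschitz for $\delta'$. Since $\delta_v\le w_v+\delta'$, we have $0\le F-F'\le w_v$.

The coordinate blocks belonging to the children are independent. Averaging over one block preserves the Lipschitz bounds in the others. Integrating the blocks one at a time, the inductive hypothesis shows that $F'$ is $(\sum_c\sigma_c^2)^{1/2}$-subgaussian. Adding $F-F'$ completes the induction.

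Let $S_j$ be the Euclidean norm of $(\sigma_v)$ over level $j$, with $S_{-1}=0$. Minkowski's inequality gives $S_j\le w_j\sqrt{n_j}+S_{j-1}$, so $\sigma_{\rm root}\le\sigma$.

Now let $A,B$ have measure at least $\alpha$, and take $F=\delta(\cdot,A)$. The two subgaussian tail bounds show that $\mathbb EF$ and $\delta(A,B)-\mathbb EF$ are each at most $\sigma\sqrt{2\log(1/\alpha)}$. ∎

**Lemma 7.2.** *Let $n=|\Omega|$. Suppose $\iota:\mathbb Z^\Omega\to X$ satisfies*
$$d(\iota z,\iota z')\ge\|z-z'\|_1,\qquad d\big(\iota(z+\xi),\iota(z+\eta)\big)\le\delta(\xi,\eta)$$
*for all $z,z'\in\mathbb Z^\Omega$ and $\xi,\eta\in\{0,1\}^\Omega$. If $r\ge2\sigma\sqrt{2\log(4n)}$, then $\chi_X(r)>n$.*

*Proof.* Suppose $X$ has an $r$-bounded colouring with $n$ colours. The preimages of its $r$-components partition $\mathbb Z^\Omega$ into uniformly bounded coloured *cells*. For $y\in\mathbb R^\Omega$, put
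$$\mu_y(z)=\prod_\omega\max\{0,1-|y_\omega-z_\omega|\}.$$
This is a product probability measure on the vertices of a unit cube, and it depends continuously on $y$. By Lemma 7.1, two disjoint unions of cells of the same colour cannot both have $\mu_y$-measure at least $1/(4n)$.

For each $y$, some colour has measure at least $1/n$. One of its cells must have measure greater than $1/(4n)$, since otherwise its cells could be split into two such unions.

Therefore the open sets $U_P=\{y:\mu_y(P)>1/(4n)\}$, indexed by cells $P$, cover $\mathbb R^\Omega$. They are uniformly bounded, and those of the same colour are disjoint. This contradicts Lebesgue's theorem. ∎

**Lower bound in Theorem 4.** For $1\le n'\le n$, use a root of weight $0$ with $n'$ leaves of weight $1$. Then $\sigma=\sqrt{n'}$, and Lemma 7.2 gives $\chi_{\mathbb Z^n}(r)>n'$ whenever $r^2\ge8n'\log(4n')$. Take $n'=\min\{n,\lfloor cr^2/\log r\rfloor\}$ with $c$ small. If $n'=0$, the bound is trivial. ∎

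**Proof of Theorem 3.** Since $H$ is infinite, it contains a bi-infinite geodesic $\ell:\mathbb Z\to H$. For finite $\Omega\subset G$, define $\iota(z)=(f,1)$, where $f(\omega)=\ell(z_\omega)$ on $\Omega$ and $f=1$ elsewhere. Then $d(\iota z,\iota z')\ge\|z-z'\|_1$.

(a) Here $G$ is virtually cyclic, so $\chi_G\le2$. Lemma 3.3 and (1) give $\chi_{H\wr G}(r)=O(\gamma(2r))=O(r)$.

Conversely, let $\Omega$ consist of $n$ consecutive points on a geodesic starting at $1$. The images of the vertices of a unit cube are pairwise within distance $3n$. Pull back the components of a $3n$-bounded colouring, and take their open $\ell^\infty$-neighbourhoods of radius $1$. These form a uniformly bounded cover of $\mathbb R^n$ in which sets of the same colour are disjoint. Hence $\chi_{H\wr G}(3n)>n$.

(b) Here $\gamma(s)\ge s^2/2$ for all $s$. Take $\Omega=B(\rho)$ with $\rho\ge2$, put $n=\gamma(\rho)$, and let $h$ be least with $2^h\ge\rho$.

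Put $P_0=\Omega$ and $P_h=\{1\}$. For $0<j<h$, let $P_j$ be a maximal subset of $B(\rho-2^j)$ with pairwise distances greater than $2^{j+1}$. The balls of radius $2^j$ about its points are disjoint and lie in $\Omega$. Together with $4^h\le4\rho^2\le8n$, this gives
$$|P_j|\le8n/4^j\qquad(0\le j\le h).$$
By maximality, every point of $\Omega$ is within $3\cdot2^j$ of $P_j$. This also holds trivially for $j=0$ and $j=h$.

Form a tree whose level $j$ is a copy of $P_j$. For $j<h$, give each node of level $j$ a parent within distance $6\cdot2^j$. Put $w_j=13\cdot2^j$.

To move between images of two vertices of a unit cube, traverse the subtree joining the root to the lamps that differ. Use each edge twice, and change each of those lamps by one generator. The cost is at most $\delta(\xi,\eta)$. So Lemma 7.2 applies, with
$$\sigma\le13(h+1)\sqrt{8n}=O(\sqrt n\log n).$$
It gives $\chi_{H\wr G}(r)>n$ whenever $r\ge C\sqrt n\,(\log n)^{3/2}$.

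Since $\gamma(\rho+1)\le\gamma(1)\gamma(\rho)$, for all large $r$ we can choose $\rho$ so that this condition holds and $n\ge cr^2/\log^3r$. Decreasing $c$ handles the remaining $r$.

The last assertion of Theorem 3 follows from (b) and Theorem 2(a), because a virtually nilpotent group has bounded $\chi_G$ and $\log\gamma(r)=O(\log r)$. ∎

## References

* [Be] G. Bell, *Growth of the asymptotic dimension function for groups*, arXiv:math/0504577.
* [BDL] N. Brodskiy, J. Dydak, U. Lang, *Assouad–Nagata dimension of wreath products of groups*, arXiv:math/0611331.
* [Da] T. Davila, *Decomposition complexity growth of finitely generated groups*, arXiv:1902.08561.
* [Dr] A. Dranishnikov, *Groups with a polynomial dimension growth*, arXiv:math/0405239.
* [DS] A. Dranishnikov, M. Sapir, *On the dimension growth of groups*, arXiv:1008.3868v4 (the corrected and expanded version).
* [EM] A. Erschler, I. Mitrofanov, *Assouad–Nagata dimension and gap for ordered metric spaces*, Comment. Math. Helv. 98 (2023), 217–260; and *Finite dimensional amenable groups*, arXiv:2508.20296.
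* [GMRS] J. Grebík, A. Marks, V. Rozhoň, F. Shinko, *Borel dimension growth and hyperfiniteness*, arXiv:2608.22565.
* [KG] J. Komlós, A. Greenberg, *An asymptotically fast nonadaptive algorithm for conflict resolution in multiple-access channels*, IEEE Trans. Inform. Theory 31 (1985).
* [LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
* [Mc] C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics, 1989.
* [MPX] G. Miller, R. Peng, S. C. Xu, *Parallel graph decompositions using random shifts*, SPAA 2013.
* [No] P. Nowak, *On exactness and isoperimetric profiles of discrete groups*, J. Funct. Anal. 243 (2007).
* [WD] A. Wilkie, L. van den Dries, *An effective bound for groups of linear growth*, Arch. Math. 42 (1984).
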